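\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{observation}{Observation}

\newcommand{\fknap}{\textsc{Fair Knapsack}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}

\title{Fair Knapsack on Restricted Domains:\\ A Dichotomy and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of selecting items within a budget so as to maximize the Nash welfare of voters with additive utilities. Fluschnik, Skowron, Triphaus, and Wilker proved that it is NP-hard for single-peaked single-crossing preferences with unit costs and utilities in $\{0,\ldots,6\}$. For utilities in $\{0,1\}$ it is solvable in polynomial time. We close this gap by showing that any three utility values give NP-hardness. More generally, we determine the complexity for every finite set of utilities and every finite set of costs, on single-peaked profiles, on single-crossing profiles, and on their intersection. We complement the classification with a polynomial-time approximation scheme for single-peaked profiles with arbitrary utilities and costs.
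\end{abstract}

\section{Introduction}

A knapsack problem asks how to spend a budget on indivisible items. When the items are shared by many voters, as in participatory budgeting or committee elections, the voters' valuations must be aggregated. Fluschnik, Skowron, Triphaus, and Wilker~\cite{FSTW} proposed to do so by Nash welfare and called the resulting problem \fknap{}.

They showed that the usual domain restrictions do not make this problem tractable. It is NP-hard on profiles that are both single-peaked and single-crossing, with unit costs and utilities in $\{0,\ldots,6\}$. In contrast, the method of Peters~\cite{Peters} solves single-peaked instances with unit costs and utilities in $\{0,1\}$ in polynomial time. These two results leave open how many utility values cause hardness, what role the costs play, whether the two domains behave alike, and how well the hard cases can be approximated. Our contributions are the following.

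\begin{enumerate}[(1)]
\item We prove that the hardness result of~\cite{FSTW} holds for every set of three utility values, and in particular for $\{0,1,2\}$. Unless $\mathrm{P}=\mathrm{NP}$, three cannot be replaced by two.
\item We settle all cases with two utility values $p<q$. On single-crossing profiles the problem is NP-hard already for unit costs, and so is Proportional Approval Voting. On single-peaked profiles, any two different costs give NP-hardness if $p=0$, whereas for $p>0$ every fixed finite set of costs admits a polynomial-time algorithm.
\item We show that NP-hardness and intractability in the number of voters persist when there are no ties and all voters hold one of two opposite rankings. For a fixed number of voters, we give a conditional lower bound that matches the exponent of dynamic programming.
\item We give a polynomial-time approximation scheme (PTAS) for Nash welfare, measured as a geometric mean, on all single-peaked profiles. Utilities and costs may be arbitrary and encoded in binary. No fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$.
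\end{enumerate}

Table~\ref{tab:results} displays the classification.

\begin{table}[t]
\centering
\caption{Complexity of \fknap{} with utilities from a finite set $U$ and costs from a finite set $C$. SP stands for single-peaked and SC for single-crossing. Every case in the SP column has a PTAS (Theorem~\ref{thm:ptas}).}
\label{tab:results}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Utilities & Costs & SP; also SP and SC & SC\\
\midrule
$|U|=1$ & any & P & P\\
$U=\{0,q\}$ & $|C|=1$ & P~\cite{Peters} & NP-hard (Thm.~\ref{thm:hard})\\
$U=\{0,q\}$ & $|C|\ge2$ & NP-hard (Thm.~\ref{thm:hard}) & NP-hard (Thm.~\ref{thm:hard})\\
$U=\{p,q\}$, $0<p<q$ & any & P (Thm.~\ref{thm:easy}) & NP-hard (Thm.~\ref{thm:hard})\\
$|U|\ge3$ & any & NP-hard (Thm.~\ref{thm:hard}) & NP-hard (Thm.~\ref{thm:hard})\\
\bottomrule
\end{tabular}
\end{table}

\section{The Model}

We write $[i,j]=\{i,\ldots,j\}$ and $[j]=[1,j]$. An instance has a set $V$ of $n$ voters, a set $A$ of $m$ items, and a budget $B$. Each item $a$ has a positive integer cost $c(a)$, and voter $i$ assigns to it a nonnegative integer utility $u_i(a)$. Both extend additively to sets. A set $S\subseteq A$ is a \emph{knapsack} if $c(S)\le B$. As in~\cite{FSTW}, its \emph{Nash welfare} is
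\[
W(S)=\prod_{i\in V}\bigl(1+u_i(S)\bigr).
\]
We call $1+u_i(S)$ the \emph{factor} of voter $i$, and write $W_{V'}(S)$ for the product of the factors of a collection $V'$ of voters.

\section{Related Work}

The closest work is that of Fluschnik et al.~\cite{FSTW}. Besides the theorem quoted above, they prove W[1]-hardness for the number of voters plus the budget on unrestricted profiles, and give an XP algorithm for the number of voters when utilities are unary. They also note that $\log W$ can be approximated within $1-1/e$. This does not yield a constant factor for the geometric mean $W^{1/n}$. Garg, Kulkarni, and Murhekar~\cite{GKM} study Nash welfare for unit-cost public goods without domain restrictions.

For unit costs and utilities in $\{0,1\}$, \fknap{} is a Thiele rule. Peters~\cite{Peters} computes such rules on single-peaked profiles by a totally unimodular program, which we use as a subroutine. Recently, Manurangsi and Sornat~\cite{MS} and Avramidis et al.~\cite{ALSV} gave polynomial-time algorithms for the voter interval domain; the latter also cover linearly consistent profiles. Theorem~\ref{thm:hard} shows that tractability does not extend from voter interval profiles to the larger class of possibly single-crossing approval profiles, studied by Elkind and Lackner~\cite{EL} and by Constantinescu and Wattenhofer~\cite{CW}.

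Our reductions take from~\cite{FSTW} the use of opposed voters whose utilities have a constant sum. Representing edges by voters is familiar from the hardness proof for Proportional Approval Voting~\cite{Aziz}. Our approximation scheme uses a randomly shifted hierarchy in the manner of Arora~\cite{Arora} and the binary merging scheme of Bentley and Saxe~\cite{BS}. Its encoding by marginal gains is related in spirit to the decomposition of submodular functions by Gupta et al.~\cite{GHRU}.

\section{Computing Fair Knapsacks}

Let $U$ be a finite set of nonnegative integers and $C$ a finite set of positive integers, both nonempty. We study the following problem and its decision version, in which a threshold for $W(S)$ is part of the input.

\begin{center}
\begin{tabular}{@{}ll@{}}
\multicolumn{2}{@{}l}{\fknap{}$(U,C)$}\\
\textbf{Input:} & Voters, items, and a budget, with all utilities in $U$ and all costs in $C$.\\
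\textbf{Task:} & Find a knapsack $S$ that maximizes $W(S)$.
\end{tabular}
\end{center}

\noindent We consider three domains.

\begin{description}
\item[Single-peaked preferences.] There is an order of the items, the \emph{axis}, along which each $u_i$ is nondecreasing up to a peak $\pi_i$ and nondecreasing from there on. Equivalently, all sets $\{a: u_i(a)\ge\theta\}$ are intervals, so an axis can be found in polynomial time~\cite{BL}.
\item[Single-crossing preferences.] The voters can be ordered, and their ties broken, so that the relative ranking of any two items changes at most once along the order. This is also called \emph{possibly single-crossing}~\cite{EL,CW}.
\item[Monotone preferences.] There is an axis along which each $u_i$ is nonincreasing or nondecreasing. Such profiles are single-peaked. They are also single-crossing, since ties can be broken so that only two rankings occur.
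\end{description}

The treatment of ties needs a comment. The hard instances of~\cite{FSTW} are monotone, and hence single-crossing in the sense above. The definition printed there is different: for each ordered pair $(a,b)$, the voters with $u_i(b)\ge u_i(a)$ must be consecutive. We call this the \emph{block condition}.

\begin{observation}\label{obs:block}
For each fixed $U$, \fknap{} is solvable in polynomial time on profiles satisfying the block condition, with arbitrary costs.
\end{observation}

\begin{proof}
Suppose the first and the last voter are both indifferent between $a$ and $b$. The condition for $(a,b)$ and $(b,a)$ then makes all voters indifferent. So the items have at most $|U|^2$ different utility vectors. Guess how many items with each vector are selected, and take the cheapest ones.
\end{proof}

Thus the theorem of~\cite{FSTW} has to be read with tie-breaking, as we do. Section~\ref{sec:strict} treats profiles without ties that satisfy both definitions. Our main result is the following.

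\begin{theorem}\label{thm:main}
Let $U$ and $C$ be as above.
\begin{enumerate}[(i)]
\item On single-peaked profiles, \fknap{}$(U,C)$ is NP-hard if $|U|\ge3$, or if $|U|=2$, $0\in U$, and $|C|\ge2$. Otherwise it is solvable in polynomial time. The same holds on profiles that are both single-peaked and single-crossing.
\item On single-crossing profiles, \fknap{}$(U,C)$ is NP-hard if $|U|\ge2$, and solvable in polynomial time otherwise.
\end{enumerate}
\end{theorem}

If $|U|=1$, it is optimal to select as many items as possible. The other cases follow from Theorems~\ref{thm:hard} and~\ref{thm:easy}.

\subsection{Hard Cases}

\begin{theorem}\label{thm:hard}
Fix integers $0\le p<q<r$ and $0<c_1<c_2$. \fknap{}$(U,C)$ is NP-hard
\begin{enumerate}[(i)]
\item for $U=\{p,q,r\}$ and $C=\{c_1\}$, on monotone profiles;
\item for $U=\{p,q\}$ and $C=\{c_1\}$, on single-crossing profiles;
\item for $U=\{0,q\}$ and $C=\{c_1,c_2\}$, on single-peaked single-crossing profiles.
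\end{enumerate}
In each case it is NP-hard to distinguish, given an integer $\Theta^*$, an optimum of at least $\Theta^*$ from an optimum of at most $\Theta^*/2$.
\end{theorem}

The three reductions share their tools. Each starts from a graph on the vertex set $[N]$, where $N\ge2$, and an integer $t\in[N]$. The items, in axis order, are
\[
a_1,b_1,a_2,b_2,\ldots,a_N,b_N.
\]
We call $\{a_i,b_i\}$ the $i$-th \emph{pair}. A set $X\subseteq[N]$ with indicator vector $x$ defines the \emph{transversal}
\[
S_X=\{a_i:i\in X\}\cup\{b_i:i\notin X\}.
\]
Let $e(X)$ be the number of edges inside $X$. A voter \emph{approves} a set $I$ if she assigns $q$ to its items and $p$ to all others; in case (iii) we put $p=0$. An \emph{edge voter} for an edge $\{i,j\}$ is a voter with utilities in $U$ such that, for some nonzero $\alpha,\alpha'$ and all $X$,
\[
u(S_X)=u(S_\emptyset)+\alpha x_i+\alpha' x_j.
\]
Her \emph{sign} is the sign of $\alpha\alpha'$. Our first tool makes the welfare of a transversal reflect the graph.

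\begin{lemma}\label{lem:graph}
Suppose we are given $\sigma\in\{-1,1\}$, an edge voter of sign $\sigma$ for every edge, and $\tau\in[N^2]$. In polynomial time we can compute a positive integer $\Theta$ and a collection $V_1$ of voters such that
\[
W_{V_1}(S_X)\ge\Theta \ \text{ if } |X|-\sigma e(X)\ge\tau,
\qquad
W_{V_1}(S_X)\le\Theta/2 \ \text{ otherwise.}
\]
Each voter in $V_1$ is a copy of a given edge voter, or approves a prefix or a suffix of the axis.
\end{lemma}

\begin{proof}
Let $Y=(1+N\max U)^2$, $\Gamma=\lceil\log_2Y\rceil$, and $M=4N^2\Gamma$. The binary logarithm of the ratio of two distinct numbers in $[Y]$ has absolute value between $1/Y$ and $\Gamma$. We view $\log_2W_{V_1}(S_X)$ as a multilinear polynomial in $x$ and adjust its coefficients by adding voters.

An edge voter contributes $\log_2(z+\alpha x_i+\alpha' x_j)$, where $z=1+u(S_\emptyset)$. The coefficient of $x_ix_j$ in this expression is
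\[
-\log_2\frac{(z+\alpha)(z+\alpha')}{z(z+\alpha+\alpha')}.
\]
The numerator and the denominator lie in $[Y]$, and their difference is $\alpha\alpha'$. So the coefficient has sign $-\sigma$ and absolute value between $1/Y$ and $\Gamma$. For each edge, we add at most $MY$ copies of its voter to bring the coefficient of $x_ix_j$ within $\Gamma$ of $-\sigma M$. The linear coefficients are then polynomially bounded.

A voter approving the prefix that ends at $a_i$ has utility $u(S_\emptyset)+(q-p)x_i$. A voter approving the suffix that starts at $b_i$ has utility $u(S_\emptyset)-(q-p)x_i$. Adding one of these raises or lowers, respectively, the coefficient of $x_i$ by an amount between $1/Y$ and $\Gamma$. Apart from that, only the constant term changes. We add polynomially many such voters to bring each linear coefficient within $\Gamma$ of $M$. All coefficients are logarithms of rationals of polynomial length, so the necessary comparisons can be made exactly.

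There are at most $N^2$ nonconstant monomials, and hence
\[
\Bigl|\log_2\frac{W_{V_1}(S_X)}{W_{V_1}(S_\emptyset)}-M\bigl(|X|-\sigma e(X)\bigr)\Bigr|\le N^2\Gamma=\frac M4 .
\]
The threshold $\Theta=W_{V_1}(S_\emptyset)\,2^{M\tau-M/4}$ is as required.
\end{proof}

Our second tool forces the knapsack to be a transversal. In cases (i) and (ii), all items cost $c_1$, the budget is $Nc_1$, and we call every transversal \emph{admissible}. In case (iii), each $a_i$ costs $c_2$, each $b_i$ costs $c_1$, the budget is $Nc_1+t(c_2-c_1)$, and the admissible sets are the transversals $S_X$ with $|X|=t$. Let $\gamma=1/(4+4qN)$.

\begin{lemma}\label{lem:force}
In polynomial time we can compute a positive integer $W_0$ and a collection $V_0$ of voters such that $W_{V_0}(S)=W_0$ for all admissible $S$, and $W_{V_0}(S)\le e^{-\gamma}W_0$ for all other knapsacks. These voters approve prefixes or suffixes in cases (i) and (ii), and intervals in case (iii).
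\end{lemma}

\begin{proof}
(i) and (ii): For each $j\in[N-1]$, we introduce $y_j=1+pN+(q-p)j$ voters approving the first $j$ pairs, and $y'_j=1+pN+(q-p)(N-j)$ voters approving the other pairs. Let $z_j$ and $z'_j$ be their respective factors under a knapsack $S$. Then
\[
z_j+z'_j=2+(p+q)|S|\le 2+(p+q)N=y_j+y'_j .
\]
Put $W_0=\prod_j y_j^{y_j}(y'_j)^{y'_j}$. The inequality $\ln w\le2(\sqrt w-1)$ gives $y\ln(z/y)\le z-y-(\sqrt z-\sqrt y)^2$, so
\[
\ln\frac{W_{V_0}(S)}{W_0}\le-\sum_j\Bigl(\bigl(\sqrt{z_j}-\sqrt{y_j}\bigr)^2+\bigl(\sqrt{z'_j}-\sqrt{y'_j}\bigr)^2\Bigr).
\]
We have $z_j=y_j$ and $z'_j=y'_j$ for all $j$ exactly when $|S|=N$ and, for each $j$, the set $S$ has $j$ items in the first $j$ pairs. This says that $S$ is a transversal, and then the welfare is $W_0$. Otherwise one of the squares involves two distinct integers in $[1+qN]$, and is at least $\gamma$.

(iii): Let $K=8q$. Each pair is approved by $K$ voters, and each singleton $\{a\}$ by $K(c(a)-1)+1$ voters. If $S$ spends the amount $z$ on a pair, then the voters of this pair and of its two singletons contribute $(1+q)^{Kz}\psi$. Here $\psi=1$ if neither item is selected, and $\psi=1+q$ if exactly one is. If both are selected, then
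\[
\psi=(1+q)^2\Bigl(\frac{1+2q}{(1+q)^2}\Bigr)^K\le(1+q)^2(3/4)^{8q}\le1 .
\]
So the welfare equals $W_0=(1+q)^{KB+N}$ for the transversals of cost exactly $B$, which are the admissible sets. For every other knapsack it is at most $W_0/(1+q)\le e^{-\gamma}W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We take $V_1$ together with $R$ copies of $V_0$, where $R$ is a polynomially bounded integer with $e^{-\gamma R}W_{V_1}(A)\le1/2$. Put $\Theta^*=W_0^R\Theta$. A knapsack that is not admissible has welfare at most $W_0^R/2\le\Theta^*/2$. Therefore the optimum is at least $\Theta^*$ if some admissible $S_X$ satisfies $|X|-\sigma e(X)\ge\tau$, and at most $\Theta^*/2$ otherwise. It remains to choose $\tau$ and a voter for each edge $\{i,j\}$ with $i<j$, and to check the domain.

\smallskip\noindent
(i): The edge voter assigns $r$ to all items up to $a_i$, assigns $q$ to those from $b_i$ to $a_j$, and assigns $p$ to the rest. Then $\alpha=r-q$, $\alpha'=q-p$, and $\sigma=1$. Let $\tau=t$. Deleting one endpoint of each edge inside $X$ leaves an independent set of size at least $|X|-e(X)$. Hence $\max_X(|X|-e(X))$ is the independence number, and we have a reduction from \textsc{Independent Set}. The profile is monotone.

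\smallskip\noindent
(ii): The edge voter approves $a_i$, $a_j$, and all pairs strictly between the $i$-th and the $j$-th. Then $\alpha=\alpha'=q-p$, and $\tau=t$ again gives a reduction from \textsc{Independent Set}.

For a real number $s$, let $\succ_s$ rank the items by increasing distance of their pair index from $s$. Among items at equal distance, $a$-items come before $b$-items, and remaining ties are broken by index. The set approved by the voter of $\{i,j\}$ is an initial segment of $\succ_{(i+j)/2}$. Prefixes are initial segments of $\succ_0$, and suffixes are initial segments of the reversed axis. We break ties accordingly, order the voters by $s$, and put the suffix voters last.

The order of $a_i$ and $b_i$ changes only when we reach the suffix voters. For $i<j$, an item of pair $i$ beats an item of pair $j$ when $s<(i+j)/2$. It loses when $s>(i+j)/2$ and for the suffix voters. All voters with $s=(i+j)/2$ have the same ranking. So the profile is single-crossing.

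\smallskip\noindent
(iii): The edge voter approves the interval from $b_i$ to $a_j$. Then $\alpha=-q$, $\alpha'=q$, and $\sigma=-1$. Let $\tau=t+\binom t2$. A set $X$ of size $t$ has $|X|+e(X)\ge\tau$ exactly when it is a clique, so we have a reduction from \textsc{Clique}.

All voters approve intervals, so the profile is single-peaked. Such profiles are also single-crossing~\cite{EL}: let each voter rank the items by distance from the midpoint of her interval, with ties broken to the left, and order the voters by their midpoints.
\end{proof}

Proportional Approval Voting (PAV) uses utilities in $\{0,1\}$. It selects a set $S$ of a given size maximizing $\sum_iH(u_i(S))$, where $H(z)=\sum_{j=1}^z1/j$.

\begin{corollary}
Computing a PAV committee is NP-hard on possibly single-crossing approval profiles.
\end{corollary}

\begin{proof}
We follow case (ii) with $p=0$, $q=1$, and committee size $N$. The quadratic coefficient of $H(z+x_i+x_j)$ is $-1/((z+1)(z+2))$, and a prefix or suffix voter changes one linear coefficient by an amount between $1/N$ and $1$. So the proof of Lemma~\ref{lem:graph} applies with the PAV score in place of $\log_2W_{V_1}$.

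In place of Lemma~\ref{lem:force}, for each $j\in[N-1]$ let $j$ voters approve the first $j$ pairs and $N-j$ voters approve the rest. If $y$ items of the first $j$ pairs are selected, these voters score $jH(y)+(N-j)H(N-y)$. Passing from $y$ to $y+1$ changes this by $j/(y+1)-(N-j)/(N-y)$, which is at least $1/N$ for $y<j$ and at most $-1/N$ for $y\ge j$. Polynomially many copies of these voters therefore force a transversal, and all transversals get the same score from them.
\end{proof}

\subsection{Tractable Cases}

The third reduction needs the utility value zero. Without it, voters value the number of selected items enough to make different costs manageable.

\begin{theorem}\label{thm:easy}
Let $U=\{p,q\}$ with $p<q$. If $p>0$ or $|C|=1$, then \fknap{}$(U,C)$ is solvable in polynomial time on single-peaked profiles.
\end{theorem}

We use the program of Peters~\cite{Peters} with additional interval constraints.

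\begin{lemma}\label{lem:tu}
Consider a single-peaked profile with utilities in $\{p,q\}$. Let $S_0,F\subseteq A$ be disjoint, let $J_1,\ldots,J_g$ be intervals partitioning the axis, and let $k_h\in[0,|F\cap J_h|]$. In polynomial time we can maximize $W(S)$ subject to $S_0\subseteq S\subseteq S_0\cup F$ and $|S\cap F\cap J_h|=k_h$ for all $h$.
\end{lemma}

\begin{proof}
Let $I_i$ be the interval on which $u_i=q$. Since $|S|$ is fixed, the factor of voter $i$ is $z_i+(q-p)|S\cap F\cap I_i|$ for a fixed integer $z_i\ge1$. With variables $0\le x_a\le1$ for $a\in F$, and $0\le y_{ij}\le1$ for $i\in V$ and $j\in[m]$, we maximize
\[
\sum_{i,j}y_{ij}\ln\frac{z_i+(q-p)j}{z_i+(q-p)(j-1)}
\quad\text{subject to}\quad
\sum_jy_{ij}=\sum_{a\in F\cap I_i}x_a,\qquad\sum_{a\in F\cap J_h}x_a=k_h .
\]
The constraint matrix is an interval matrix extended by signed unit columns. It is totally unimodular, so all vertices are integral~\cite{Schrijver}. The objective coefficients decrease in $j$, so for integral $x$ the best value is $\ln W(S)-\sum_i\ln z_i$.

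Distinct values of $\ln W$ differ by at least $(1+qm)^{-n}$. We can therefore replace the coefficients by rationals with error below $(1+qm)^{-n}/(2nm)$, and an optimal vertex still gives an optimal set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
If $C=\{c_1\}$, we apply Lemma~\ref{lem:tu} with $F=A$, one interval, and $k_1=\min(m,\lfloor B/c_1\rfloor)$. So let $p>0$, and put $D=\max C$ and $\delta=1/(2Dq^2)$.

Each voter's utility changes at most twice along the axis. From left to right, we split the axis into maximal intervals with at most $\delta n$ changes inside each, counted over all voters. Every interval except the last, together with the boundary that follows it, accounts for more than $\delta n$ changes. Hence there are at most $1+2/\delta$ intervals.

Let $S$ be optimal, let $J$ be one of the intervals, and let $c_1<c_2$ be costs. We claim that $J$ cannot contain both $D$ selected items of cost $c_2$ and $D$ unselected items of cost $c_1$. Otherwise, exchange $c_1$ of the former for $c_2$ of the latter. This preserves the total cost. Let $s=|S|$. A voter whose utility is constant on $J$ gains at least $(c_2-c_1)p\ge1$, so the logarithm of her factor grows by at least $1/(2+qs)\ge1/(q(s+2))$. Each of the at most $\delta n$ other voters loses at most $Dq$ and has a new factor of at least $s+2$. So the logarithm of her factor falls by at most $Dq/(s+2)$. Altogether $\ln W$ grows by at least
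\[
\frac n{s+2}\Bigl(\frac{1-\delta}q-\delta Dq\Bigr)=\frac{n\,(1/2-\delta)}{q(s+2)}>0,
\]
a contradiction.

Let $c_J$ be the largest cost of which at least $D$ items in $J$ are selected, or $\min C$ if there is none. For each larger cost, fewer than $D$ items of $J$ are selected. For each smaller cost, the claim shows that fewer than $D$ are unselected. For every $J$, we guess $c_J$, these at most $D|C|$ exceptional items, and the number of selected items of cost $c_J$. As $U$ and $C$ are fixed, there are polynomially many guesses.

A guess determines the total cost. It also determines the selection outside the set $F$ that consists, for each $J$, of the items of cost $c_J$ in $J$. We apply Lemma~\ref{lem:tu} to each guess that respects the budget and return the best result.
\end{proof}

\subsection{Profiles without Ties}\label{sec:strict}

A profile is \emph{strictly monotone} if every $u_i$ is strictly increasing or strictly decreasing along the axis. Such profiles are single-peaked and single-crossing, and they satisfy the block condition. By Observation~\ref{obs:block}, hardness now requires an unbounded set of utilities. Let $\hat u$ denote the largest utility.

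For unit costs and fixed $n$, the problem can be solved with $\hat u^{\,n-1}\poly(m)$ arithmetic operations. We scan the items and store, for each cardinality and each vector of total utilities of the first $n-1$ voters, the largest total utility of the last voter. Part (iii) below matches this exponent.

\begin{theorem}\label{thm:strict}
Consider \fknap{} with unit costs and unary utilities on strictly monotone profiles.
\begin{enumerate}[(i)]
\item It is NP-hard.
\item It is not fixed-parameter tractable for $n+B$, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\item If it is solvable in time $\hat u^{\,n-1-\eps}\poly(m)$ for some fixed $n\ge2$ and $0<\eps<1$, then \textsc{Subset Sum} with $m$ numbers and target $T$ is solvable in time $T^{1-\eps/(n-1)}\poly(m)$.
\end{enumerate}
\end{theorem}

Abboud et al.~\cite{ABHS} proved that such an algorithm for \textsc{Subset Sum} would contradict the Strong Exponential Time Hypothesis.

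\begin{proof}
(i): Take an instance from Theorem~\ref{thm:hard}(i) with $c_1=1$. Let $\rho_i(a)\in[2N]$ be the position of $a$, counted in a direction in which $u_i$ is nondecreasing. With $M=6Nn$, set
\[
u'_i(a)=M\bigl(1+Nu_i(a)\bigr)+\rho_i(a).
\]
This profile is strictly monotone. In both instances it suffices to consider sets with $|S|=N$, and for these
\[
1\le\frac{1+u'_i(S)}{MN(1+u_i(S))}\le1+\frac{3N^2}{MN}=1+\frac1{2n}.
\]
Since $(1+1/(2n))^n<2$, the threshold $(MN)^n\Theta^*$ separates the two cases of Theorem~\ref{thm:hard}.

\smallskip\noindent
(ii) and (iii): Consider the following question. Given vectors $w(1),\ldots,w(m)\in[0,R-1]^d$, a target $t\in[0,mR-1]^d$, and $k\in[m]$, do some $k$ of the vectors sum to $t$? For each $s\in[m^2]$, we build an instance with items $1,\ldots,m$, budget $k$, and $d+1$ voters. Put $M=2dm^3R$ and, for $j\in[d]$,
\[
\Delta_j(a)=k\bigl(mRa+w_j(a)\bigr)-(mRs+t_j),\qquad u_j(a)=M+\Delta_j(a).
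\]
Let $u_{d+1}(a)=M-\sum_j\Delta_j(a)$. All utilities lie in $[0,2M]$, and the profile is strictly monotone.

Each item has total utility $(d+1)M$. By the inequality of arithmetic and geometric means, a knapsack $S$ reaches welfare $(1+kM)^{d+1}$ exactly when $|S|=k$ and $\sum_{a\in S}\Delta_j(a)=0$ for all $j$. By division with remainder by $mR$, these equations say that $\sum_{a\in S}a=s$ and $\sum_{a\in S}w(a)=t$. So solving the $m^2$ instances answers the question.

The reduction from \textsc{Multicolored Clique} in~\cite{FSTW} shows that it is W[1]-hard, for the parameter $n+B$ and unary utilities, to decide whether some $B$ items give every voter the same prescribed utility. This is a special case of our question, which proves (ii).

For (iii), let $d=n-1$ and $R=\lceil(T+1)^{1/d}\rceil$. Discard numbers larger than $T$, and let $w(a)$ consist of the base-$R$ digits of the $a$-th number. We try every $k$ and every $t\in[0,mR-1]^d$ with $\sum_jt_jR^{j-1}=T$. There are at most $m^d$ such vectors, as each $t_j$ is determined modulo $R$ by its predecessors. Since $\hat u=O(m^3T^{1/d})$, the claimed running time follows.
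\end{proof}

\subsection{Approximation under Single-Peaked Preferences}

The gap in Theorem~\ref{thm:hard} makes it NP-hard to approximate the geometric mean $W^{1/n}$ within $1-1/(3n)$. So there is no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$. We now show that every constant accuracy is attainable.

\begin{theorem}\label{thm:ptas}
Let $I$ be a single-peaked instance with arbitrary utilities and costs, encoded in binary, and let $S^*$ be an optimal knapsack. For every $0<\eps<1$, a knapsack $S$ with
\[
W(S)^{1/n}\ge(1-\eps)\,W(S^*)^{1/n}
\]
can be computed deterministically in time $|I|^{2^{O(1/\eps)}}$.
\end{theorem}

We arrange the selected items in a tree and estimate each voter's utility from logarithmically many of them. A dynamic program that remembered these items would need quasi-polynomial time. The main step is to compress this information to logarithmically many \emph{bits}, with a total error that does not grow with the depth of the tree.

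We identify the items with their positions $1,\ldots,m$ on the axis, and add \emph{dummies} $0$ and $m+1$ with cost and utility zero. We number the voters so that $\pi_1\le\cdots\le\pi_n$. Let $\beta=\lceil6/\eps\rceil$ and $D=2^\beta$. Let $L$ be the least power of two with $2^{L-1}>n+m$. For $\rho\in[\beta]$, put
\[
w_0=1,\qquad w_h=2^\rho D^{h-1}\quad(h\in[L]).
\]

A \emph{chain} is a sequence $0=s_0\le s_1\le\cdots\le s_{w_L}=m+1$ in which only dummies repeat. It represents the set of its other entries. A \emph{node} of height $h$ is an index interval $(jw_h,(j+1)w_h]$ inside $(0,w_L]$. Its \emph{endpoints} are the positions $x=s_{jw_h}$ and $y=s_{(j+1)w_h}$, and its \emph{voters} are those with $x<\pi_i\le y$. The nodes form a tree of depth $L$ in which each node has at most $D$ children.

Every voter $i$ belongs to exactly one leaf, say with endpoints $x$ and $y$. We define her \emph{estimate} as
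\begin{equation}\label{eq:estimate}
E_i=1+u_i(x)+u_i(y)+\sum_{Z}w_{h(Z)}\,u_i(\mathrm{far}(Z)).
\end{equation}
Here $Z$ ranges over the siblings of the nodes on the path from the root to this leaf, and $h(Z)$ is the height of $Z$. The position $\mathrm{far}(Z)$ is the right endpoint for a right sibling and the left endpoint for a left sibling.

\begin{lemma}\label{lem:shift}
If a chain represents $S$, then $E_i\le1+u_i(S)$ for all $i$. Moreover, for every $S$ there are $\rho\in[\beta]$ and a chain representing $S$ with $\sum_i\ln E_i\ge\ln W(S)-4n/\beta$.
\end{lemma}

\begin{proof}
Let $(j,j+1]$ be the leaf of voter $i$, and let $\theta\ge1$ be an integer. By single-peakedness, the indices above $j$ whose entries have utility at least $\theta$ form a run $j+1,\ldots,j+k$. Suppose that $k\ge1$. The leaf and the right siblings in~\eqref{eq:estimate} partition $(j,w_L]$. We call the last index of each part \emph{visible}. If $j+\hat k$ is the last visible index of the run, then the parts whose right endpoint has utility at least $\theta$ have total size $\hat k$, and $1\le\hat k\le k$. The entries with indices $j,j-1,\ldots$ are treated symmetrically. Summing over the nonempty runs for all $\theta$ and both sides gives
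\[
1+u_i(S)=1+\sum k,\qquad E_i=1+\sum\hat k .
\]
This proves the first claim.

Now choose $\rho$ uniformly from $[\beta]$, and choose the number of leading zeros of the chain uniformly from $[w_{L-1}]$. The chain fits, because $m<w_{L-1}\le w_L/2$. The run lengths do not depend on these choices. Given $\rho$, the index $j$ is uniform modulo $w_h$ for all $h<L$. We bound the expectation of $\ln(k/\hat k)$ for a run on the right; the left side is symmetric. Fix $\rho$, and let $h\le L-2$ satisfy $w_h\le k<w_{h+1}$.

If the run contains a multiple of $w_{h+1}$, then this multiple is unique. It is visible, being the last index of the leaf's ancestor of height $h+1$. For each $d\in[k]$, it equals $j+d$ with probability $1/w_{h+1}$. So this case contributes at most
\[
\frac1{w_{h+1}}\sum_{d=1}^k\ln\frac kd\le\frac k{w_{h+1}} .
\]
Otherwise the run lies inside that ancestor, and its last multiple of $w_h$ is visible. Write this multiple as $j+k-d$. Without conditioning on the case, $d$ is uniform in $[0,w_h-1]$. By convexity of $z\mapsto-\ln(1-z)$, this case contributes at most
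\[
\frac1{w_h}\sum_{d=0}^{w_h-1}\ln\frac k{k-d}\le\frac1k\sum_{d=0}^{w_h-1}\ln\frac{w_h}{w_h-d}\le\frac{w_h}k,
\]
and it contributes nothing if $h=0$.

The numbers $w_h$ with $h\ge1$ are distinct powers of two as $\rho$ and $h$ vary. Averaging over $\rho$, we get
\[
\mathbb E\ln\frac k{\hat k}\le\frac1\beta\Bigl(\sum_{2^a>k}\frac k{2^a}+\sum_{1\le2^a\le k}\frac{2^a}k\Bigr)\le\frac4\beta .
\]
Finally, concavity of the logarithm gives
\[
\ln\frac{1+u_i(S)}{E_i}\le\sum\frac k{1+u_i(S)}\ln\frac k{\hat k},
\]
where the sum is over all nonempty runs. The right-hand side has expectation at most $4/\beta$. Summing over the voters proves the second claim.
\end{proof}

Next we describe the compression. We do so for positions to the right of a node; on the left we use the same construction with the axis reversed. Let $f_i(z)=u_i(\max(z,\pi_i))$. This function is nonincreasing on $[0,m+1]$, agrees with $u_i$ from $\pi_i$ on, and vanishes at $m+1$.

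Let $G$ be a nonempty set of voters and $r$ a position. Let $\ell\le L$ be a power of two, and let $\omega_1,\ldots,\omega_\ell$ be consecutive terms of $w_{L-1},\ldots,w_0$. For $z\in[r,m+1]^\ell$, define
\[
F_i(z)=1+f_i(r)+\sum_{h=1}^\ell\omega_hf_i(z_h),\qquad\Phi(z)=\frac1{|G|}\sum_{i\in G}\ln F_i(z).
\]

\begin{lemma}\label{lem:compress}
Fix $G$, $r$, the weights, and $\eta$ with $1/\eta$ a positive integer. There is a map $z\mapsto\tilde z$ on $[r,m+1]^\ell$, computable in time $\poly(|I|,\beta,1/\eta)$, such that $\tilde z\ge z$ coordinatewise and $\Phi(\tilde z)\ge\Phi(z)-\eta$. Its image has at most $L\,(2\beta/\eta)^{O(\ell)}$ elements.
\end{lemma}

\begin{proof}
We order the coordinates by a knockout tournament on the dyadic subintervals of $[\ell]$. An interval is won by its index $h$ with the smallest $z_h$, with ties broken by index. The overall winner comes first. Then follow the \emph{stages} $s=\ell,\ell/2,\ldots,2$. Stage $s$ lists, by increasing index, the $\ell/s$ indices that win an interval of length $s/2$ but not one of length $s$. At most $2^\ell$ orders can arise.

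Let $\mu=\ln(1+\eta/\ell)$, so that $\eta/(2\ell)\le\mu\le\eta/\ell$. We start from $\tilde z=(m+1,\ldots,m+1)$ and process the indices in order. For index $h$, let $g_h$ be the gain in $\Phi(\tilde z)$ that setting $\tilde z_h=z_h$ would bring, and let $k_h=\lfloor g_h/\mu\rfloor$. We set $\tilde z_h$ to the largest position whose gain is at least $k_h\mu$. Then $\tilde z_h\ge z_h$, and the output is determined by the order and the integers $k_h$. Since $f_i(z_h)\le f_i(r)$, we have
\begin{equation}\label{eq:gain}
g_h\le\ln(1+w_L)\le\beta L .
\end{equation}
Comparing a gain with $k\mu$ amounts to comparing a ratio of two values of $\prod_{i\in G}F_i$ with $(1+\eta/\ell)^{k|G|}$. So the map can be computed exactly within the stated time.

Right after $h$ is processed, lowering $\tilde z_h$ to $z_h$ would gain less than $\mu$. By concavity of the logarithm, this remains true if other coordinates are lowered first. Let $z^P$ agree with $z$ on the set $P$ of indices processed so far and equal $m+1$ elsewhere. Changing one coordinate at a time, we obtain at every moment
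\begin{equation}\label{eq:partial}
\Phi(\tilde z)\ge\Phi(z^P)-\ell\mu\ge\Phi(z^P)-\eta .
\end{equation}
At the end, this is the required error bound.

It remains to count the outputs. By~\eqref{eq:gain}, the first $k_h$ has at most $3\ell\beta L/\eta$ values. Before stage $s$, the winners of all intervals of length $s$ have been processed. Within such an interval, the winner has the largest $f_i(z_h)$ for every $i$, and the weights differ by a factor of at most $D^s$. Hence $F_i(z)\le sD^sF_i(z^P)$. By~\eqref{eq:partial}, the total gain still to come is at most $\ln(sD^s)+\eta\le3\beta s$.

The $\ell/s$ integers of stage $s$ therefore sum to at most $K=6\beta s\ell/\eta$. The number of choices for them is at most
\[
\binom{K+\ell/s}{\ell/s}\le\bigl(e(1+6\beta s^2/\eta)\bigr)^{\ell/s}\le(20\beta s^2/\eta)^{\ell/s}.
\]
Over $s=2,4,8,\ldots$ we have $\sum1/s=1$ and $\prod s^{2/s}=16$. So all stages together allow at most $(320\beta/\eta)^\ell$ choices, and the bound follows.
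\end{proof}

We apply this compression while descending the tree. For each $j\in[D-1]$ we maintain a \emph{list}. On entering a node of height $h$, we append to it the right endpoint of the node's $j$-th right sibling, or $m+1$ if there is none. This entry has weight $w_h$. Another $D-1$ lists serve the left siblings. Without compression, the lists at a leaf would give exactly the sum in~\eqref{eq:estimate}.

At depth $\tau$, each list is divided into \emph{blocks} whose lengths are the powers of two in the binary expansion of $\tau$, longest first. A block of length $\ell$ carries an integer \emph{grade} $g\ge0$ and a \emph{reference} position $r$ that is at most each of its entries. With $y$ the right endpoint of the current node, we maintain that
\begin{equation}\label{eq:ref}
2^{g\ell}\text{ divides }r\qquad\text{and}\qquad y\le r<y+2^{(g+1)\ell}.
\end{equation}
This leaves few possible references for a given $y$.

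We also need few possible sets $G$. The voters of a node form an interval $V'$ of $[n]$. If it is nonempty, consider the dyadic intervals of length $2^{\lceil\log_2|V'|\rceil}$. The \emph{hull} of the node consists of the voters in the one or two such intervals that meet $V'$. It has at most $4|V'|$ members, and each voter lies in at most $3L$ possible hulls. To \emph{compress} a block of length $\ell$, we apply Lemma~\ref{lem:compress} with its weights and reference, the hull of the current node, and the accuracy
\[
\eta_\ell=\frac{(\ell/L)^3}{16D\beta}.
\]

On entering a node at depth $\tau$ with right endpoint $y$, we update each list as follows.
\begin{enumerate}[(1)]
\item Append the new entry. Merge the last $\ell$ entries into one block, where $\ell$ is the largest power of two dividing $\tau$. Give it grade $0$ and reference $y$, and compress it.
\item For each older block that violates~\eqref{eq:ref}, let $\ell$ be its length and increase its grade $g$ by one. Replace its reference by the least multiple of $2^{g\ell}$ that is at least $y$, and compress it.
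\end{enumerate}
Right endpoints never increase during the descent, so only the last inequality in~\eqref{eq:ref} can fail. If it does, the new reference is smaller than the old one, and the invariants are restored. The \emph{sketch} of a node consists of all its lists, with their grades and references. A node without voters has an empty sketch. Let $\tilde E_i$ be the value of~\eqref{eq:estimate} when the sum is evaluated from the sketch of the leaf of voter $i$.

\begin{lemma}\label{lem:sketch}
For every chain, $\tilde E_i\le E_i$ for all $i$, and $\sum_i\ln\tilde E_i\ge\sum_i\ln E_i-n/\beta$. For given $\rho$, height, and endpoints, only $2^{O(D\beta L)}$ different sketches arise over all chains.
\end{lemma}

\begin{proof}
Compression moves entries away from the peaks of the current node's voters, so $\tilde E_i\le E_i$.

Follow voter $i$ down the tree. At each moment, evaluate~\eqref{eq:estimate} using the current values of the entries appended so far and the exact values of all other terms. This quantity starts at $E_i$ and ends at $\tilde E_i$. A compression $z\mapsto\tilde z$ lowers it by $F_i(z)-F_i(\tilde z)$. Afterwards it is still at least $F_i(\tilde z)$: the right endpoint of her leaf lies between $\pi_i$ and $r$, so its utility is at least $f_i(r)$. Hence its logarithm falls by at most $\ln F_i(z)-\ln F_i(\tilde z)$.

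These differences are nonnegative for all voters in the hull. So a compression at a node with voter set $V'$ costs these voters at most $4\eta_\ell|V'|$ in total. We charge $4\eta_\ell$ to each of them.

Along a path, each list creates at most $L/\ell$ blocks of length $\ell$. A block reaches grade $g\ge1$ only if $2^{g\ell}\le m+1<2^L$, so it is compressed at most $L/\ell$ times. The total charge to a voter is therefore at most
\[
2D\sum_{\ell=1,2,4,\ldots,L}(L/\ell)^2\cdot4\eta_\ell=\frac1{2\beta}\sum_\ell\frac\ell L\le\frac1\beta .
\]

For the count, fix a voter of the node. A block of length $\ell$ has at most $L$ possible grades and, by~\eqref{eq:ref}, at most $2^\ell$ references for each grade. Its weights are determined by $\ell$ and the depth. Its last compression used its current reference and one of the at most $3L$ hulls containing the fixed voter. By Lemma~\ref{lem:compress}, there are at most $3L^3(2\beta/\eta_\ell)^{O(\ell)}$ possibilities for the block. A list has at most one block of each length. So the logarithm of the number of possible lists is
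\[
O\Bigl(\sum_{\ell=1,2,4,\ldots,L}\bigl(\log L+\ell\beta+\ell\log(L/\ell)\bigr)\Bigr)=O(\beta L).
\]
There are fewer than $2D$ lists, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
For each $\rho\in[\beta]$ we run a dynamic program. A \emph{state} consists of a height, two endpoints, and a sketch. The root state has height $L$, endpoints $0$ and $m+1$, and empty lists. From a state of positive height, we try all nondecreasing sequences of endpoints for the children, of which there are at most $(m+2)^D$. Each choice determines the children's states. A leaf state with endpoints $x,y$ is permitted if $x<y$ or if $x=y$ is a dummy. Complete expansions with permitted leaves correspond exactly to chains. The count in Lemma~\ref{lem:sketch} uses only the update rules, so it applies to all generated states. As $L=O(\log(n+m))$, there are $(n+m)^{O(D\beta)}$ of them.

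A leaf has cost $c(y)$ and \emph{score} $\sum_i\lfloor\beta\log_2\tilde E_i\rfloor$, summed over its voters. Both depend only on its state. The leaf costs of a chain add up to the cost of the set it represents. Total scores are polynomially bounded integers, even for binary utilities. From the leaves upward, we compute for each state and each total score the least cost of an expansion, combining the children's tables one at a time. We return the set $S$ represented by a chain of highest score among those of cost at most $B$, over all $\rho$.

Let $\Sigma$ be this score. Since $\tilde E_i\le E_i\le1+u_i(S)$, we have $\ln W(S)\ge\Sigma\ln2/\beta$. Now take the chain that Lemma~\ref{lem:shift} provides for $S^*$. Its estimates lose at most $4n/\beta$, its sketches at most $n/\beta$, and rounding the scores at most $n/\beta$. Hence
\[
\ln W(S)\ge\frac{\Sigma\ln2}\beta\ge\ln W(S^*)-\frac{6n}\beta\ge\ln W(S^*)-\eps n .
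\]
The guarantee follows from $e^{-\eps}\ge1-\eps$. The running time is $|I|^{O(D\beta)}=|I|^{2^{O(1/\eps)}}$.
\end{proof}

\section{Conclusion}

We classified \fknap{} on single-peaked and single-crossing profiles for all finite sets of utilities and costs (Table~\ref{tab:results}). With equal costs, hardness begins at three utility values on single-peaked profiles and at two on single-crossing ones. On single-peaked profiles, the problem nevertheless has a PTAS without any restriction on utilities or costs.

Our scheme relies on the axis, and we do not know whether a PTAS exists for single-crossing profiles with arbitrary utilities. We also leave open whether the degree of its running time can be made independent of $\eps$.

\end{document}
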